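\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,microtype}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dbc}{D^b_{\operatorname{coh}}}
\newcommand{\Dmc}{D^-_{\operatorname{coh}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fm}{fm}
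\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\colim}{colim}

\title[Fiberwise criteria without relative perfectness]{Fiberwise criteria for full faithfulness\\ without relative perfectness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an integral transform between proper flat families over a Noetherian algebraic space is fully faithful exactly when all of its fibers are.
The kernel is an arbitrary bounded pseudocoherent complex, whereas earlier criteria require it to be relatively perfect over both factors.
Closed fibers suffice if the kernel is relatively perfect over one factor, or if the base is of finite type over an uncountable field.
Examples show that they do not suffice in general, and that the locus of fully faithful fibers need not be open.
The main tool is a nilpotence theorem for towers of bounded complexes.
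It also yields a criterion over non-Noetherian bases, and a criterion in terms of residue fields which needs no flatness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The known fiberwise criteria for integral transforms impose finiteness conditions on the kernel.
We ask whether these are needed.

\begin{question}
Is full faithfulness a fiberwise property for integral transforms with arbitrary bounded pseudocoherent kernels?
\end{question}

Let $f_i\colon Y_i\to S$, for $i=1,2$, be proper flat morphisms of Noetherian algebraic spaces, and let $p_i\colon Y_1\times_S Y_2\to Y_i$ be the projections.
Throughout, pullbacks, pushforwards, and tensor products are derived.
An object $K\in\Dqc(Y_1\times_SY_2)$ defines the \textbf{integral transform}
\[
\Phi_K:=p_{2\ast}(p_1^\ast(-)\otimes K)\colon\Dqc(Y_1)\to\Dqc(Y_2).
\]
Given $T\to S$, write $K_T$ for the pullback of $K$ to $Y_1\times_SY_2\times_ST$.
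When $T$ is the spectrum of a field with image $s\in|S|$, we call $\Phi_{K_T}$ a \textbf{fiber} of $\Phi_K$ at $s$.

We say $\Phi_K$ is \textbf{fully faithful on} $\Dbc$ if its restriction $\Dbc(Y_1)\to\Dqc(Y_2)$ is fully faithful, and likewise for other subcategories.
We do not ask that the subcategory be preserved.
Denote by $\fm(K)$ the set of $s\in|S|$ at which some fiber is fully faithful on $\Dbc$.

A pseudocoherent kernel is relatively perfect over $Y_1$ (resp.\ $Y_2$) precisely when $\Phi_K$ preserves $\Dbc$ (resp.\ $\Perf$).
Equivalences have both properties, but fully faithful functors need not.
Pullback along the minimal resolution of a quadric cone does not preserve $\Dbc$.
If $Y$ is a non-Gorenstein projective variety with $\RG(Y,\OO_Y)=k$, then its dualizing complex is the kernel of a fully faithful functor $\Dbc(k)\to\Dbc(Y)$ which does not preserve $\Perf$.

\subsection{Background}

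For smooth projective varieties, the behavior of equivalences under field extensions goes back to Orlov \cite[Lemma 2.12]{Orl}.
A fiberwise criterion for singular families was stated in \cite[Proposition 2.15]{HLS}.
Guisado Villalgordo--Lank--Manali Rahul--Pavic completed and extended it \cite[Theorem 1.2]{GLMP}.
They show that, over a separated Noetherian scheme, full faithfulness and equivalences are detected on closed fibers, provided that $K$ is relatively perfect over \emph{both} factors.
For stacks, Hall--Priver treat perfect kernels \cite[Proposition 5.7]{HP}, and Cheng--Olander prove a flat descent statement for kernels relatively perfect over the target \cite{CO}.

The closest work is that of Guisado Villalgordo--Lank.
They extend \cite{GLMP} to Noetherian algebraic spaces \cite[Theorem 1.6]{GL}, and ask how the fibers vary for an arbitrary $K\in\Dbc$ \cite[Question 1.1]{GL}.
For equivalences they give a full answer: the locus is open and commutes with Noetherian base change \cite[Theorem 1.2]{GL}.
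For full faithfulness, both theorems still assume relative perfectness over both factors.
We remove this assumption, and find that the answer is different from the one for equivalences.

\subsection{Results}

In the next three statements, $f_i\colon Y_i\to S$ are proper flat morphisms of Noetherian algebraic spaces.

\subsubsection{Fiberwise criteria}

The main theorem makes no perfectness assumption.

\begin{theorem}\label{intro:main}
Let $K\in\Dbc(Y_1\times_SY_2)$.
Then $\Phi_K$ is fully faithful on $\Dqc$ if, and only if, its fiber at every point of $S$ is fully faithful on $\Dbc$.
More generally, let $t\colon T\to S$ be any morphism from a quasi-compact quasi-separated algebraic space.
Then $\Phi_{K_T}$ is fully faithful on $\Dqc$ if, and only if, $t(|T|)\subseteq\fm(K)$.
\end{theorem}

See Theorem~\ref{thm:main}, which also covers unbounded pseudocoherent kernels, with $\Dqc^-$ in place of $\Dqc$.
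Taking $T$ to be the spectrum of a field shows that the choice of fiber at a point is immaterial, and that $\fm(K)$ is the locus so denoted in \cite{GL}.

\subsubsection{Closed points}

Either one of the two hypotheses in \cite{GLMP,GL} is enough to reduce to closed fibers.
Over the complex numbers, neither is needed.

\begin{theorem}\label{intro:closed}
Let $K\in\Dbc(Y_1\times_SY_2)$.
Assume one of the following:
\begin{enumerate}
\item $K$ is relatively perfect over $Y_1$
\item $K$ is relatively perfect over $Y_2$
\item $S$ is of finite type over an uncountable field.
\end{enumerate}
Then $\Phi_K$ is fully faithful on $\Dqc$ if, and only if, it is so on $\Dbc$, if, and only if, $\fm(K)$ contains every closed point.
Moreover, $\fm(K)$ is a countable intersection of open subsets in case \textup{(1)}, and it is open in case \textup{(2)}.
\end{theorem}

\begin{corollary}\label{intro:bounded}
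Let $K\in\Dbc(Y_1\times_SY_2)$.
Then $\Phi_K$ restricts to a fully faithful functor $\Dbc(Y_1)\to\Dbc(Y_2)$ if, and only if, the same holds over the residue field of each closed point of $S$.
\end{corollary}

Both are proved in \S\ref{sec:closed}.

\subsubsection{Sharpness}

One would like to have openness and detection on closed fibers for all kernels, and to allow unbounded kernels in Theorem~\ref{intro:main}.
All three statements are false.

\begin{theorem}\label{intro:sharp}
Each of the following occurs for some projective flat morphisms of schemes $Y_i\to S$.
\begin{enumerate}
\item The base $S$ is a complex elliptic curve, $K$ is a coherent sheaf flat over $Y_1$, and $\fm(K)$ is the complement of the set of torsion points.
In particular, $\fm(K)$ is not open.
\item The base is $\mathbb{A}^1_{\mathbb{C}}$, $K$ is a coherent sheaf flat over $S$, and $\fm(K)=\{0\}$.
Over the local ring $\OO_{S,0}$, the special fiber is fully faithful on $\Dqc$, but the integral transform is not fully faithful on $\Dbc$.
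\item The base is the spectrum of a DVR, $K\in\Dmc(Y_1\times_SY_2)$, and both fibers are fully faithful on $\Dqc$, but $\Phi_K$ is not.
\end{enumerate}
\end{theorem}

See \S\ref{sec:examples}.
We do not know whether Theorem~\ref{intro:closed}(3) extends to countable fields.

\subsubsection{Applications}

By Theorem~\ref{intro:main}, full faithfulness on $\Dqc$ can be checked after any surjective base change.
In particular, for proper schemes over a field and any $K\in\Dbc$, full faithfulness on $\Dbc$ is insensitive to field extensions.
This removes the hypothesis on the kernel from the full faithfulness part of \cite[Corollary 1.3]{GLMP}.
Since $T$ need not be Noetherian, we also obtain a criterion over general bases.

\begin{corollary}\label{intro:qcqs}
Let $S$ be a quasi-compact quasi-separated algebraic space, and let $Y_i\to S$ be proper, flat, and finitely presented.
Let $K\in\Dqc(Y_1\times_SY_2)$ be pseudocoherent and of finite tor-dimension over $S$.
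Then $\Phi_K$ is fully faithful on $\Dqc$ if, and only if, all of its fibers are fully faithful on $\Dbc$.
\end{corollary}

There is also a version with no base and no flatness.
For any proper correspondence with a bounded pseudocoherent kernel, full faithfulness can be tested on the residue fields of the source.
See Theorem~\ref{thm:points}.
Unlike the spanning class criterion of Bridgeland \cite[Theorem 2.3]{Bri}, it does not require a left adjoint.

\subsubsection{Methods}

The proofs in \cite{GLMP,GL} write the adjoints of $\Phi_K$ as integral transforms and study the support of the cone of the unit.
In our generality there may be no left adjoint, and the right adjoint may fail to preserve coproducts.
Instead, we approximate the image of a compact generator by perfect complexes.
This replaces the cone of the unit by a tower in $\Dbc(Y_1)$.
The key step is that such a tower is pro-zero once it is so at every point (Proposition~\ref{prop:nilpotence}).

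That step is modeled on the tensor nilpotence theorem of Hopkins, Neeman, and Thomason \cite{Nee,Tho}.
The use of mates in Lemma~\ref{lem:mates} is taken from \cite{GLMP}.
Our examples kill infinitely many Ext groups with a nontorsion line bundle.
A scalar of infinite order plays a similar role in work of Jorgensen--\c{S}ega \cite{JS}.

\section{Preliminaries}

All algebraic spaces are quasi-compact and quasi-separated.
We write $P^\vee$ for the dual of a perfect complex $P$.

\subsection{Algebraic spaces}\label{sec:spaces}

We use the following standard facts about an algebraic space $X$.
\begin{itemize}
\item The category $\Dqc(X)$ has a compact generator, and its compact objects are the perfect complexes \cite[Tags 09IY, 09M8]{Stacks}.
\item Pushforward on $\Dqc$ preserves coproducts and has finite cohomological dimension.
It satisfies the projection formula and tor-independent base change \cite[Tags 08FA, 08FB, 08IN, 08IR]{Stacks}.
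For proper morphisms of Noetherian spaces, it preserves $\Dbc$ and $\Dmc$.
\item A pseudocoherent complex $A$ is a homotopy colimit of perfect complexes $P_0\to P_1\to\cdots$ with $\operatorname{cone}(P_m\to A)\in\Dqc^{\leq-m}(X)$ \cite[Tag 0DL7]{Stacks}.
This rests on the approximation theorem of Lipman--Neeman \cite{LN}.
\item A morphism from an affine scheme to $X$ is quasi-affine.
Pushforward along a quasi-affine morphism is conservative, so pullback along it preserves compact generators \cite{HR}.
\end{itemize}

Every $p\in|X|$ is represented by a monomorphism $i_p\colon\Spec(\kappa(p))\to X$ through which all other representatives factor \cite[Tag 03K4]{Stacks}.
It is affine, and it is a closed immersion if $p$ is closed.
Set $\OO_p:=i_{p\ast}\kappa(p)$.

\begin{lemma}\label{lem:MV}
Let $X'\to X$ be a morphism of algebraic spaces, and let $D$ stand for $\Dqc$ or $\Dqc^-$.
For $U\to X$ \'etale, denote by $j_U\colon X'\times_XU\to X'$ the projection.
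If a strictly full triangulated subcategory $\mathcal{T}\subseteq\Dqc(X')$ contains $j_{U\ast}D(X'\times_XU)$ for all affine $U$, then it contains $D(X')$.
\end{lemma}

\begin{proof}
Consider the property of $U$ that $j_{U\ast}D(X'\times_XU)\subseteq\mathcal{T}$.
Let $(U\subseteq W,V\to W)$ be an elementary distinguished square of spaces \'etale over $X$.
If $U$, $V$, and $U\times_WV$ have the property, then so does $W$, by the Mayer--Vietoris triangle for the base change of the square to $X'$.
By the induction principle \cite[Tag 08GP]{Stacks}, $X$ has the property.
\end{proof}

\begin{lemma}\label{lem:residue}
If $X$ is Noetherian, then $\Dqc(X)$ is the smallest localizing subcategory containing $\OO_p$ for all $p\in|X|$.
\end{lemma}

\begin{proof}
The affine case is part of \cite[Theorem 2.8]{Nee}.
The pushforward of a residue field is a direct sum of copies of some $\OO_p$, so the general case follows from Lemma~\ref{lem:MV}.
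\end{proof}

\subsection{Towers}

A \textbf{tower} is an inverse system $C=(C_m)_{m\geq0}$.
It is \textbf{pro-zero} if for every $m$ there is an $n\geq m$ such that $C_n\to C_m$ vanishes.
Equivalently, $\colim_m\Hom(C_m,N)=0$ for every object $N$.
In a triangulated category, the objects $N$ with $\colim_m\Hom(C_m,N[j])=0$ for all $j$ form a thick subcategory, which we denote by $C^\perp$.

A pro-zero tower of abelian groups has vanishing $\lim$ and $\lim^1$.
Towers of finite-dimensional vector spaces are Mittag-Leffler.
For these, $\lim^1$ vanishes, $\lim$ is exact, and a tower with zero limit is pro-zero.

\subsection{Integral transforms}

Let $\Phi\colon\Dqc(X)\to\Dqc(Y)$ be an exact functor which preserves coproducts.
Denote by $\cA(\Phi)$ the thick subcategory of objects $M$ such that
\[
\Hom(A,M)\to\Hom(\Phi(A),\Phi(M))
\]
is bijective for all $A\in\Dqc(X)$.
It suffices to test this on the shifts of one compact generator.
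Hence, $\Phi$ is fully faithful on a triangulated subcategory $\mathcal{S}\supseteq\Perf(X)$ if, and only if, $\mathcal{S}\subseteq\cA(\Phi)$.

\begin{setup}\label{setup:family}
Let $f_i\colon Y_i\to S$ be proper, flat, finitely presented morphisms of algebraic spaces, and let $K\in\Dqc(Y_1\times_SY_2)$.
For a morphism $t\colon T\to S$, denote by $t_i\colon Y_{i,T}\to Y_i$ its base change.
\end{setup}

\begin{lemma}\label{lem:mates}
Consider Setup~\ref{setup:family}.
There are natural isomorphisms
\[
\alpha\colon t_2^\ast\Phi_K\to\Phi_{K_T}t_1^\ast
\quad\text{and}\quad
\beta\colon\Phi_Kt_{1\ast}\to t_{2\ast}\Phi_{K_T}.
\]
If $M\in\cA(\Phi_{K_T})$, then $t_{1\ast}M\in\cA(\Phi_K)$.
The converse holds if $T$ is affine.
\end{lemma}

\begin{proof}
We recall the argument of \cite[Lemmas 6.1 and 6.2]{GLMP}.
The functor $\Phi_K$ is composed of $p_1^\ast$, $(-)\otimes K$, and $p_{2\ast}$.
These commute with pullback along $t$ by pseudofunctoriality, monoidality, and base change, respectively.
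The mates of these three isomorphisms are, by their definitions, the base change morphism, the projection formula morphism, and pseudofunctoriality of pushforward.
They are isomorphisms, since the $f_i$ are flat.
Mates are compatible with pasting, so the composites $\alpha$ and $\beta$ are mates.

Consequently, $\alpha$, $\beta$, and the adjunctions $t_i^\ast\dashv t_{i\ast}$ identify the maps
\begin{align*}
\Hom(t_1^\ast A,M)&\to\Hom(\Phi_{K_T}(t_1^\ast A),\Phi_{K_T}(M)),\\
\Hom(A,t_{1\ast}M)&\to\Hom(\Phi_K(A),\Phi_K(t_{1\ast}M)).
\end{align*}
See \cite[Lemma 4.4]{GLMP}.
This proves the first implication.
If $T$ is affine, then $t_1^\ast$ preserves compact generators, which gives the converse.
\end{proof}

\begin{lemma}\label{lem:ascent}
Consider Setup~\ref{setup:family}, and let $D$ stand for $\Dqc$ or $\Dqc^-$.
\begin{enumerate}
\item If $\Phi_{K_U}$ is fully faithful on $D$ for every affine $U$ \'etale over $S$, then so is $\Phi_K$.
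\item If $\Phi_K$ is fully faithful on $D$, then so is $\Phi_{K_T}$ for every $T\to S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:MV} to $f_1$ and $\cA(\Phi_K)$, using Lemma~\ref{lem:mates}.
For (2), we may assume by (1) that $T$ is affine.
Then the converse in Lemma~\ref{lem:mates} applies.
\end{proof}

We call $K$ \textbf{relatively perfect over} $Y_i$ if $K\otimes p_i^\ast A$ is bounded for every $A\in\Dqc^b(Y_i)$.
Let $\FM(K)$ be the set of $s\in|S|$ at which some fiber is an equivalence on $\Dqc$.
We record three results of Guisado Villalgordo--Lank.
They are not used for Theorem~\ref{intro:main}.

\begin{lemma}[{\cite[Corollary 1.4, Theorem 1.5, and Theorem 1.2]{GL}}]\label{lem:GL}
Consider Setup~\ref{setup:family} with $S$ Noetherian and $K$ pseudocoherent.
\begin{enumerate}
\item $K$ is relatively perfect over $Y_1$ \textup{(}resp.\ $Y_2$\textup{)} if, and only if, $\Phi_K$ preserves $\Dbc$ \textup{(}resp.\ $\Perf$\textup{)}.
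\item If $K$ is bounded and $K_{\kappa(s)}$ is relatively perfect over $Y_{1,\kappa(s)}$ for all closed $s\in|S|$, then $K$ is relatively perfect over $Y_1$.
\item If $K$ is bounded, then $\FM(K)$ is open.
\end{enumerate}
\end{lemma}

\section{Nilpotence for towers}

\begin{definition}
Let $X$ be a Noetherian algebraic space and $C$ a tower in $\Dmc(X)$.
The \textbf{null locus} $\Nul(C)$ is the set of $p\in|X|$ such that the tower $(H^j(i_p^\ast C_m))_m$ is pro-zero for every $j\in\mathbb{Z}$.
\end{definition}

Any representative of $p$ may be used in place of $i_p$.
Hence, the null locus commutes with pullback.

\begin{lemma}\label{lem:affine}
Let $R\to R'$ be a ring homomorphism with $R$ Noetherian, and let $C$ be a tower in $\Dbc(R)$.
If the image of $\Spec(R')$ lies in $\Nul(C)$, then $(C_m\otimes_RR')$ is pro-zero in $D(R')$.
\end{lemma}

\begin{proof}
Suppose not.
Consider the finite sequences $\mathbf{a}$ in $R$ for which $(C_m\otimes\Kos(\mathbf{a})\otimes R')$ is not pro-zero, where $\Kos$ is the Koszul complex.
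The empty sequence is one of them.
Choose one for which the ideal $I=(\mathbf{a})$ is maximal among those so obtained.
Then $I\neq R$, so there is a prime $\mathfrak{p}$ minimal over $I$.
Set $B_m:=C_m\otimes\Kos(\mathbf{a})$ and $B'_m:=B_m\otimes R'$.

Fix $m$.
We claim that there are $n\geq m$ and $f\in R\setminus\mathfrak{p}$ such that $f$ annihilates the morphism $B'_n\to B'_m$.

First, suppose $\mathfrak{p}$ is not in the image of $\Spec(R')$.
Since $(R/I)_{\mathfrak{p}}$ has only one prime, $(R'/IR')_{\mathfrak{p}}$ has none.
Thus, some $f\notin\mathfrak{p}$ maps into $IR'$.
Multiplication by $f$ is null-homotopic on $\Kos(\mathbf{a})\otimes R'$, so we can take $n=m$.

Next, suppose $\mathfrak{p}$ is in the image, and hence in $\Nul(C)$.
The tower $(B_n\otimes\kappa(\mathfrak{p}))$ is a finite direct sum of shifts of the tower $(C_n\otimes\kappa(\mathfrak{p}))$.
As $\Hom(B_n,\kappa(\mathfrak{p})[j])$ is dual to $H^{-j}(B_n\otimes\kappa(\mathfrak{p}))$, we get $\kappa(\mathfrak{p})\in B^\perp$.
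The complex $(B_m)_{\mathfrak{p}}$ is bounded, with cohomology of finite length over $R_{\mathfrak{p}}$.
Therefore, it lies in $B^\perp$ as well, and $B_n\to(B_m)_{\mathfrak{p}}$ vanishes for some $n\geq m$.
Since $B_n$ is pseudocoherent and $B_m$ is bounded,
\[
\Hom(B_n,(B_m)_{\mathfrak{p}})\cong\Hom(B_n,B_m)_{\mathfrak{p}}.
\]
So some $f\notin\mathfrak{p}$ annihilates $B_n\to B_m$, and the claim follows.

By the claim, $B'_n\to B'_m$ factors through the natural morphism $B'_n\to B'_n\otimes\Kos(f)$.
As $f\notin I$, maximality gives an $l\geq n$ such that $B'_l\otimes\Kos(f)\to B'_n\otimes\Kos(f)$ is zero.
By naturality, the composite $B'_l\to B'_n\to B'_n\otimes\Kos(f)$ is zero.
Hence, so is $B'_l\to B'_m$.
This shows that $(B'_m)$ is pro-zero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nilpotence}
Let $X$ be a Noetherian algebraic space and $C$ a tower in $\Dmc(X)$.
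Let $h\colon X'\to X$ be a morphism of algebraic spaces with image in $\Nul(C)$.
\begin{enumerate}
\item If every $C_m$ is bounded, then $(h^\ast C_m)$ is pro-zero.
\item In general, $(H^j(X',h^\ast C_m\otimes M))_m$ is pro-zero for all $j$ and all $M\in\Dqc^-(X')$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we must show that $(h^\ast C)^\perp=\Dqc(X')$.
By adjunction, $(h^\ast C)^\perp$ contains all pushforwards from any space over $X'$ on which the tower becomes pro-zero.
By Lemma~\ref{lem:MV} for $h$, we may therefore assume $X$ is affine.
By the same lemma for the identity of $X'$, we may assume $X'$ is affine too.
This case is Lemma~\ref{lem:affine}.

For (2), the truncations $C'_m:=\tau^{\geq-m}C_m$ form a tower in $\Dbc(X)$, and there is a morphism of towers $C\to C'$.
Fix $j$.
For $m\gg0$, the morphism $C_m\to C'_m$ induces an isomorphism on $H^j(i_p^\ast(-))$.
It also induces one on $H^j(X',h^\ast(-)\otimes M)$, because $M$ is bounded above and $X'$ has finite cohomological dimension.
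Thus, $\Nul(C')=\Nul(C)$, and the claim follows from (1) for $C'$.
\end{proof}

\section{The obstruction tower}

\begin{setup}\label{setup:tower}
Let $p_i\colon W\to Y_i$, for $i=1,2$, be proper morphisms of Noetherian algebraic spaces.
Let $K\in\Dmc(W)$ and $\Phi:=p_{2\ast}(p_1^\ast(-)\otimes K)$.
Fix a compact generator $G$ of $\Dqc(Y_1)$.
Write the pseudocoherent complex $\Phi(G)$ as a homotopy colimit of perfect complexes $P_m$ as in \S\ref{sec:spaces}, with morphisms $a_m\colon P_m\to\Phi(G)$.
\end{setup}

The objects $Q_m:=p_{1\ast}(p_2^\ast P_m^\vee\otimes K)$ form a tower in $\Dmc(Y_1)$.
Adjunction and the projection formula give an isomorphism of towers
\begin{equation}\label{eq:Q}
\Hom(P_m,\Phi(M))\cong H^0(W,p_2^\ast P_m^\vee\otimes K\otimes p_1^\ast M)\cong H^0(Y_1,Q_m\otimes M),
\end{equation}
natural in $M\in\Dqc(Y_1)$.
For $M=G$, the elements $a_m$ correspond to compatible morphisms $\eta_m\colon G^\vee\to Q_m$.
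Choose distinguished triangles
\begin{equation}\label{eq:C}
G^\vee\xrightarrow{\eta_m}Q_m\to C_m\to G^\vee[1],
\end{equation}
and morphisms $C_{m+1}\to C_m$ which complete the identity of $G^\vee$ and $Q_{m+1}\to Q_m$ to morphisms of triangles.
We call $C$ an \textbf{obstruction tower} for $\Phi$.
If $K$ is bounded, then so is every $C_m$.

\begin{lemma}\label{lem:obstruction}
Consider Setup~\ref{setup:tower}, and let $M\in\Dqc(Y_1)$.
\begin{enumerate}
\item If $(H^j(Y_1,C_m\otimes M))_m$ is pro-zero for all $j$, then $M\in\cA(\Phi)$.
\item The converse holds if $M=h_\ast M'$, where $h\colon V\to Y_1$ is a morphism from a projective scheme over a field $k$ and $M'\in\Dbc(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under \eqref{eq:Q} and $\Hom(G,M)\cong H^0(Y_1,G^\vee\otimes M)$, the composite
\[
\Hom(G,M)\to\Hom(\Phi(G),\Phi(M))\xrightarrow{-\circ a_m}\Hom(P_m,\Phi(M))
\]
is the map induced by $\eta_m$.
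Indeed, both are natural in $M$, and they agree on the identity of $G$.
Moreover, the Milnor sequence reads
\[
0\to{\lim}^1H^{j-1}(Y_1,Q_m\otimes M)\to\Hom(\Phi(G),\Phi(M)[j])\to\lim H^j(Y_1,Q_m\otimes M)\to0.
\]
So whenever these $\lim^1$ terms all vanish, $M\in\cA(\Phi)$ if, and only if,
\begin{equation}\label{eq:lim}
H^j(Y_1,G^\vee\otimes M)\to\lim H^j(Y_1,Q_m\otimes M)
\end{equation}
is bijective for all $j$.

In (1), the long exact sequence of \eqref{eq:C} shows that the morphism from the constant tower $H^j(Y_1,G^\vee\otimes M)$ to $(H^j(Y_1,Q_m\otimes M))$ has pro-zero kernel and cokernel.
Hence, it is an isomorphism on $\lim$ and on $\lim^1$, and so $M\in\cA(\Phi)$.

In (2), we have $H^j(Y_1,(-)\otimes M)\cong H^j(V,h^\ast(-)\otimes M')$.
This functor sends $\Dmc(Y_1)$ to finite-dimensional $k$-vector spaces.
Thus, the $\lim^1$ terms vanish, and the long exact sequence of \eqref{eq:C} stays exact in the limit.
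If $M\in\cA(\Phi)$, then the maps \eqref{eq:lim} are bijective, so $\lim H^j(Y_1,C_m\otimes M)=0$ for all $j$.
By finite-dimensionality, these towers are pro-zero.
\end{proof}

\begin{theorem}\label{thm:points}
Consider Setup~\ref{setup:tower} with $K\in\Dbc(W)$.
Then $\Phi$ is fully faithful on $\Dqc$ if, and only if,
\[
\Hom(\OO_q,\OO_p[j])\to\Hom(\Phi(\OO_q),\Phi(\OO_p)[j])
\]
is bijective for all $p,q\in|Y_1|$ and $j\in\mathbb{Z}$.
\end{theorem}

\begin{proof}
Necessity is clear.
Assume the maps are bijective.
By Lemma~\ref{lem:residue}, every $\OO_p$ belongs to $\cA(\Phi)$.
Lemma~\ref{lem:obstruction}(2) with $h=i_p$ gives $\Nul(C)=|Y_1|$.
Then $C$ is pro-zero by Proposition~\ref{prop:nilpotence}(1), and $\cA(\Phi)=\Dqc(Y_1)$ by Lemma~\ref{lem:obstruction}(1).
\end{proof}

\section{Full faithfulness in families}

\subsection{All fibers}

In Setup~\ref{setup:family}, with $S$ Noetherian and $K$ pseudocoherent, we take $W=Y_1\times_SY_2$ and fix an obstruction tower $C$ for $\Phi_K$.
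Residue fields of nonclosed points of a fiber are not coherent.
Duality lets us reach these points from a hypothesis on $\Dbc$.

\begin{proposition}\label{prop:fiber}
Consider Setup~\ref{setup:family} with $S$ Noetherian and $K$ pseudocoherent.
If $s\in\fm(K)$, then $f_1^{-1}(s)\subseteq\Nul(C)$.
\end{proposition}

\begin{proof}
Let $t\colon\Spec(k)\to S$ represent $s$, with $\Phi_{K_k}$ fully faithful on $\Dbc$.
By Chow's lemma \cite[Tag 089J]{Stacks}, there is a proper surjection $\pi\colon V\to Y_{1,k}$ from a projective $k$-scheme.
The image of $h:=t_1\circ\pi$ is $f_1^{-1}(s)$.

Let $\omega$ be the dualizing complex of $V$ over $k$.
Given $N\in\Dbc(V)$, set $M':=\mathbf{R}\mathcal{H}om(N,\omega)\in\Dbc(V)$.
Then $\pi_\ast M'\in\cA(\Phi_{K_k})$, so $h_\ast M'\in\cA(\Phi_K)$ by Lemma~\ref{lem:mates}.
By Lemma~\ref{lem:obstruction}(2), the tower $(H^0(V,h^\ast C_m\otimes M'))$ is pro-zero.
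Grothendieck duality and biduality identify its $k$-linear dual with the direct system
\[
\Hom(h^\ast C_m\otimes M',\omega)\cong\Hom(h^\ast C_m,N).
\]
Hence, $\colim_m\Hom(h^\ast C_m,N)=0$ for every $N\in\Dbc(V)$.

Fix $j$ and $m$, and take $N=\tau^{\geq j}h^\ast C_m$.
We find an $n\geq m$ such that $h^\ast C_n\to h^\ast C_m$ factors through $\tau^{\leq j-1}h^\ast C_m$.
Pullback is right $t$-exact, so this morphism induces zero on $H^j(i_v^\ast(-))$ for all $v\in V$.
Thus, the image of $h$ lies in $\Nul(C)$.
\end{proof}

\begin{theorem}\label{thm:main}
Consider Setup~\ref{setup:family} with $S$ Noetherian and $K\in\Dbc$ \textup{(}resp.\ $K\in\Dmc$\textup{)}.
For a morphism $t\colon T\to S$ of algebraic spaces, the following are equivalent:
\begin{enumerate}
\item $\Phi_{K_T}$ is fully faithful on $\Dqc$ \textup{(}resp.\ on $\Dqc^-$\textup{)}
\item $t(|T|)\subseteq\fm(K)$
\item $f_1^{-1}(t(|T|))\subseteq\Nul(C)$.
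\end{enumerate}
In particular,
\begin{equation}\label{eq:locus}
|S|\setminus\fm(K)=f_1\bigl(|Y_1|\setminus\Nul(C)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ascent}(2), applied to the points of $T$, shows $(1)\implies(2)$.
Proposition~\ref{prop:fiber} shows $(2)\implies(3)$.

Assume (3).
By Lemma~\ref{lem:ascent}(1), it suffices to prove (1) when $T$ is affine.
Let $M\in\Dqc(Y_{1,T})$ (resp.\ $M\in\Dqc^-(Y_{1,T})$).
By Proposition~\ref{prop:nilpotence} for $h=t_1$, the towers
\[
H^j(Y_1,C_m\otimes t_{1\ast}M)\cong H^j(Y_{1,T},t_1^\ast C_m\otimes M)
\]
are pro-zero.
Lemma~\ref{lem:obstruction}(1) gives $t_{1\ast}M\in\cA(\Phi_K)$, and then Lemma~\ref{lem:mates} gives $M\in\cA(\Phi_{K_T})$.
This proves (1).
For \eqref{eq:locus}, let $T$ be the spectrum of a field.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:qcqs}]
Necessity follows from Lemma~\ref{lem:ascent}(2).
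For sufficiency, Lemma~\ref{lem:ascent}(1) lets us assume $S$ is affine.
By Noetherian approximation, the $Y_i$ come from proper flat algebraic spaces over an affine scheme $S_0$ of finite type over $\mathbb{Z}$.
Pseudocoherent complexes of finite tor-dimension over the base descend through such limits; see \cite[Tag 0DKM]{Stacks} and \cite[\S2.2]{Lie}.
So, for a suitable $S_0$, the kernel $K$ is the pullback of a pseudocoherent complex $K_0$ of finite tor-dimension over $S_0$.
In particular, $K_0$ is bounded.
The hypothesis says that $S\to S_0$ has image in $\fm(K_0)$, and Theorem~\ref{thm:main} applies.
\end{proof}

For completeness, we add the analog for equivalences.
Its Noetherian case is due to \cite{GL}.

\begin{corollary}
Consider Setup~\ref{setup:family} with $S$ Noetherian and $K\in\Dbc$.
Then $\Phi_{K_T}$ is an equivalence on $\Dqc$ if, and only if, $t(|T|)\subseteq\FM(K)$.
\end{corollary}

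\begin{proof}
In Setup~\ref{setup:family}, any base change of an equivalence is an equivalence.
Indeed, it is fully faithful by Lemma~\ref{lem:ascent}, so its essential image is localizing.
Over an affine base, the image contains a compact generator by $\alpha$.
The general case follows from $\beta$ and Lemma~\ref{lem:MV}.
This proves necessity.

By Lemma~\ref{lem:GL}(3), it also reduces sufficiency to the case $T=S$ and $\FM(K)=|S|$.
Then $\Phi_K$ is fully faithful by Theorem~\ref{thm:main}.
By $\beta$, its essential image contains all pushforwards from some fiber of $f_2$ over each point.
Hence, it contains every $\OO_p$ with $p\in|Y_2|$, and we conclude by Lemma~\ref{lem:residue}.
\end{proof}

\subsection{Closed fibers}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{intro:closed}]
We first show, in each case, that $|S|\setminus\fm(K)$ is empty or contains a closed point.

In case (1), the complex $\Phi_K(\bigoplus_p\OO_p)$ is bounded.
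So there is an $a$ with $\Phi_K(\OO_p)\in\Dqc^{\geq a}(Y_2)$ for all $p\in|Y_1|$.
As $\operatorname{cone}(a_m)\in\Dqc^{\leq-m}(Y_2)$, the map
\[
\Hom(\Phi_K(G),\Phi_K(\OO_p)[j])\to\Hom(P_m,\Phi_K(\OO_p)[j])\cong H^j(i_p^\ast Q_m)
\]
is bijective for $m\geq j-a+2$.
By \eqref{eq:C} and the five lemma, the tower $(H^j(i_p^\ast C_m))$ has bijective transition maps from the index $m_j:=\max\{0,j-a+3\}$ onward.
This index does not depend on $p$.
Therefore,
\[
|Y_1|\setminus\Nul(C)=\bigcup_{j\in\mathbb{Z}}\{p: H^j(i_p^\ast C_{m_j})\neq0\}.
\]
Each set on the right is closed, by semicontinuity for pseudocoherent complexes.
Since $f_1$ is closed, \eqref{eq:locus} shows that $|S|\setminus\fm(K)$ is a countable union of closed subsets.
If nonempty, it contains a closed point.

Case (2) is the usual support argument.
By Lemma~\ref{lem:GL}(1), $\Phi_K(G)$ is perfect.
Thus, we can choose $(P_m)$ and $C$ to be constant.
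The complement of $\Nul(C)$ is then the support of an object of $\Dbc(Y_1)$.
By \eqref{eq:locus}, $|S|\setminus\fm(K)$ is closed.

In case (3), let $p\notin\Nul(C)$.
There are $j$ and $m$ such that $H^j(i_p^\ast C_n)\to H^j(i_p^\ast C_m)$ is nonzero for all $n\geq m$.
Choose a finite type morphism $h\colon V\to Y_1$ from an integral affine scheme whose generic point maps to $p$.
For $n\geq m$, choose a dense open $V_n\subseteq V$ on which the following sheaves are free: $\mathcal{H}^i(h^\ast C_n)$ and $\mathcal{H}^i(h^\ast C_m)$ for $i\geq j$, and the cokernel of the map between them for $i=j$.
On $V_n$, the sheaves $\mathcal{H}^j$ commute with pullback to points, and the map between them has constant nonzero rank.
As the ground field is uncountable, $\bigcap_nV_n$ contains a closed point $v$ of $V$.
Then $h(v)\notin\Nul(C)$, and $f_1(h(v))$ is a closed point outside $\fm(K)$.

Now, if $\fm(K)$ contains all closed points, then it equals $|S|$.
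By Theorem~\ref{thm:main}, $\Phi_K$ is then fully faithful on $\Dqc$, and hence on $\Dbc$.
Conversely, suppose $\Phi_K$ is fully faithful on $\Dbc$, and let $s$ be closed.
Pushforward along $Y_{1,\kappa(s)}\to Y_1$ preserves $\Dbc$, so $s\in\fm(K)$ by Lemma~\ref{lem:mates}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:bounded}]
If $\Phi_K$ preserves $\Dbc$, then so do its closed fibers, by the isomorphism $\beta$.
The converse follows from Lemma~\ref{lem:GL}(1) and (2).
So either condition in the statement makes $K$ relatively perfect over $Y_1$, and Theorem~\ref{intro:closed}(1) applies.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{Square-zero extensions}

For a coherent sheaf $N$ on a Noetherian scheme $Z$, let $Z[N]$ be the relative spectrum of $\OO_Z\oplus N$, where $N$ has square zero.
It comes with a closed immersion $i\colon Z\to Z[N]$ and a retraction $r\colon Z[N]\to Z$.

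\begin{lemma}\label{lem:squarezero}
For $A\in\Dqc^-(Z)$, there is an isomorphism
\[
i^\ast i_\ast A\cong\bigoplus_{n\geq0}A\otimes N^{\otimes n}[n]
\]
under which the counit is the projection to the summand $n=0$.
Consequently, let $\Theta\colon\Dqc(Y)\to\Dqc(Z)$ be a fully faithful integral transform, and let $G$ be a compact generator with $\Theta(G)$ bounded above.
Then $M\in\cA(i_\ast\Theta)$ if, and only if,
\[
\RHom(\Theta(G)\otimes N^{\otimes n},\Theta(M))=0\quad\text{for all }n\geq1.
\]
\end{lemma}

\begin{proof}
Tensor $r^\ast A$ with $0\to i_\ast N\to\OO_{Z[N]}\to i_\ast\OO_Z\to0$.
This gives a triangle $i_\ast(A\otimes N)\to r^\ast A\to i_\ast A$, whose second morphism is the unit of $i^\ast\dashv i_\ast$.
After applying $i^\ast$, that morphism becomes a section of the counit.
Thus,
\[
i^\ast i_\ast A\cong A\oplus i^\ast i_\ast(A\otimes N)[1],
\]
with the counit as first projection.
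Iterating gives a morphism from the infinite direct sum to $i^\ast i_\ast A$.
It is an isomorphism, because for $A\in\Dqc^{\leq c}$ the remainder after $n$ steps lies in $\Dqc^{\leq c-n}$.
The second claim follows by adjunction.
\end{proof}

\begin{setup}\label{setup:surface}
Let $k$ be $\mathbb{C}$ or an uncountable algebraically closed field of positive characteristic.
Let $E\subseteq\mathbb{P}^2_k$ be a smooth cubic.
Choose distinct points $x_1,\dots,x_9\in E(k)$ such that $\OO_E(\sum x_a)\cong\OO_E(3)$ and $L:=\OO_E(x_2-x_1)$ is not torsion.
Let $B$ be the blowup of $\mathbb{P}^2_k$ in these points, with exceptional curves $e_a$.
The strict transform $\nu\colon E\to B$ has trivial normal bundle.
Let $\mathcal{P}$ be the line bundle $\OO(\Delta-\{x_1\}\times E)$ on $E\times E$, viewed as a family over the second factor.
\end{setup}

We have $\RG(B,\OO_B)=k$ and $\RG(B,\OO(e_a-e_b))=0$ for $a\neq b$.
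For a Noetherian $k$-scheme $Z$, objects $A,A'\in\Dqc(Z)$, and $P,P'\in\Perf(B)$, the projection formula gives
\begin{equation}\label{eq:kunneth}
\RHom(A\boxtimes P,A'\boxtimes P')\cong\RHom(A,A')\otimes_k\RHom(P,P').
\end{equation}

Let $R$ be a Noetherian $k$-algebra, and let $\Lambda$ and $\mathcal{F}$ be line bundles on $E_R$ and $B_R$.
The complex $\nu^\ast\nu_\ast\Lambda$ has cohomology $\Lambda$ in degrees $0$ and $-1$, and it splits since $H^2(E_R,\OO)=0$.
Also, $\nu^!\cong\nu^\ast[-1]$.
Hence, for $n\geq1$,
\begin{equation}\label{eq:powers}
\begin{aligned}
(\nu_\ast\Lambda)^{\otimes n}&\cong\nu_\ast\Lambda^n\otimes_k(k\oplus k[1])^{\otimes(n-1)},\\
\RHom(\nu_\ast\Lambda^n,\mathcal{F})&\cong\RG(E_R,\Lambda^{-n}\otimes\nu^\ast\mathcal{F})[-1].
\end{aligned}
\end{equation}
Over a field, a degree zero line bundle on $E$ has no cohomology unless it is trivial.

\subsection{Failure of openness}

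\begin{proof}[Proof of Theorem~\ref{intro:sharp}(1)]
Take $k=\mathbb{C}$ and $Y_1=S=E$, with origin $x_1$.
Set $Y_2:=(B\times S)[(\nu\times1)_\ast\mathcal{P}]$ and $K:=i_\ast\OO_{B\times S}$.
Both are flat over $S$.
The fiber of $\Phi_K$ at $s$ is $i_\ast\Theta$, where $\Theta$ is the fully faithful pullback from $\kappa(s)$ to $B_{\kappa(s)}$.
By Lemma~\ref{lem:squarezero} and \eqref{eq:powers}, $s\in\fm(K)$ if, and only if, $\mathcal{P}_s^{-n}$ is nontrivial for all $n\geq1$.
This fails exactly at the torsion points.
They are infinite in number and do not include the generic point, so $\fm(K)$ is not open.
\end{proof}

\subsection{Failure of detection on closed fibers}

We first find an orthogonality relation which holds on the special fiber only.
Then we turn it into a statement about full faithfulness.

\begin{setup}\label{setup:V}
Let $\mathbb{F}$ be the blowup of $\mathbb{P}^2_k$ in one point, with exceptional curve $e$.
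Let $\ell\colon\mathbb{P}^1\to\mathbb{F}$ be a fiber of the ruling, parametrized so that it meets $e$ at $0$.
Let $R$ be a Noetherian $k[u]$-algebra, and let $R[\epsilon]$ be its ring of dual numbers.
Set
\[
Z:=(\mathbb{F}\times\mathbb{F})_R,\qquad N:=\OO(e)\boxtimes\OO(e),\qquad V:=Z[N],
\]
with closed immersion $\iota\colon Z\to V$ and retraction $r$.
Let $\sigma$ be the canonical section of $N$, and define $\rho\colon V\to\Spec(R[\epsilon])$ by $\epsilon\mapsto\sigma$.
Define $\gamma\colon\mathbb{P}^1_R\to Z$ by $x\mapsto(\ell(x),\ell(u))$, and set $F:=\gamma_\ast\OO(2)$.
\end{setup}

Since $\RG(Z,\OO_Z)=R$ and $\RG(Z,N)=R\sigma$, we have $\rho_\ast\OO_V=R[\epsilon]$.
Thus, $\rho^\ast$ is fully faithful on $\Dqc$.

\begin{lemma}\label{lem:orthogonal}
Consider Setup~\ref{setup:V}.
\begin{enumerate}
\item If $u=0$ in $R$, then $\RHom(\iota_\ast F,\rho^\ast M)=0$ for all $M\in D(R[\epsilon])$.
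\item Let $M\in D(R)$, with $\epsilon$ acting by zero, and set $H:=H^0(M)$.
Suppose that $u$ is a unit and $H\neq0$, or that $H\to\lim H/u^mH$ is not surjective.
Then $\RHom(\iota_\ast F,\rho^\ast M)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $\gamma$ is a regular immersion of codimension $3$ with trivial normal bundle.
So $F$ is perfect and $F^\vee\cong\gamma_\ast\OO(-2)[-3]$.
Moreover, $\gamma^\ast N\cong\OO(1)$ and $\gamma^\ast\sigma=uz$, where $z$ is a linear form vanishing at $0$.
For $m\geq0$, let $W_m$ be the free $R$-module $H^1(\mathbb{P}^1_R,\OO(-m-2))$.
Then
\begin{equation}\label{eq:W}
\RG(Z,F^\vee\otimes N)=0,\qquad\RG(Z,F^\vee\otimes N^{-m})\cong W_m[-4],
\end{equation}
and $\sigma$ induces $uz\colon W_{m+1}\to W_m$.

For every $n\in\mathbb{Z}$, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\iota_\ast N^{n+1}\to r^\ast N^n\to\iota_\ast N^n\to0.
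\end{equation}
Splicing these gives a resolution $\cdots\to r^\ast N^2\to r^\ast N\to\OO_V$ of $\iota_\ast\OO_Z$.
Let $J_m$ be its part in degrees $[-m,0]$.
Then $\iota_\ast F$ is the homotopy colimit of the perfect complexes $r^\ast F\otimes J_m$, and
\[
\RHom(r^\ast F\otimes J_m,\rho^\ast M)\cong\rho_\ast(r^\ast F^\vee\otimes J_m^\vee)\otimes_{R[\epsilon]}M.
\]

We compute this tower.
The complex $J_m^\vee=[\OO_V\to r^\ast N^{-1}\to\cdots\to r^\ast N^{-m}]$ contains $\iota_\ast N$ in degree zero.
By the vanishing in \eqref{eq:W}, we may replace $J_m^\vee$ with $J_m^\vee/\iota_\ast N\cong\iota_\ast N^{-m}[-m]$.
Up to sign, the transition morphism becomes the connecting morphism of \eqref{eq:ses} for $n=-m-1$.
View that sequence as one of $\OO_Z[\epsilon]$-modules.
It receives a morphism from
\[
N^{-m-1}\otimes_R\bigl(0\to R\xrightarrow{\epsilon}R[\epsilon]\to R\to0\bigr)
\]
which is $\sigma$ on the left and the identity on the right.
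So its connecting morphism is $\sigma\otimes\xi$, where $\xi\colon R\to R[1]$ is the class in $D(R[\epsilon])$ of the sequence in parentheses.
Using \eqref{eq:W}, we obtain Milnor sequences
\[
0\to{\lim}^1T^{j-1}_m\to\Hom(\iota_\ast F,\rho^\ast M[j+4])\to\lim T^j_m\to0,
\]
where $T^j_m:=W_m\otimes_RH^{j-m}(R\otimes_{R[\epsilon]}M)$ and the transition maps are $\pm uz\otimes\xi$.
If $u=0$, these maps vanish, which proves (1).

In (2), the periodic resolution of $R$ gives $R\otimes_{R[\epsilon]}M\cong\bigoplus_{n\geq0}M[n]$.
Here $\xi$ kills the summand $n=0$ and, up to sign, lowers the index of the others by one.
Hence, after adjusting signs, $(T^0_m)$ has the tower $(W_m\otimes H,uz)$ as a direct summand.
The maps $z\colon W_{m+1}\to W_m$ are surjective, and $W_0\cong R$.
If $u$ is a unit, then the limit of this summand surjects onto $H$.
In general, the maps $(uz)^m$ send the summand onto the tower of submodules $u^mH\subseteq H$.
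Since $\lim^1$ is right exact, $\lim^1T^0_m$ surjects onto
\[
{\lim}^1u^mH\cong\operatorname{coker}(H\to\lim H/u^mH).
\]
This proves (2).
\end{proof}

In the next construction, the pair $(X,U)$ is only needed in \S\ref{sec:unbounded}.
At first reading, one may take $X=\Spec(R)$ and $U=R$.

\begin{proposition}\label{prop:realize}
Consider Setups~\ref{setup:surface} and~\ref{setup:V}.
Let $X$ be a projective flat $R$-scheme with $\RG(X,\OO_X)=R$.
Let $U\in\Dmc(X)$ be such that $\Phi_U\colon D(R)\to\Dqc(X)$ is fully faithful.
Set $Y_1:=\Spec(R[\epsilon]\times R[\epsilon])$.
Then there are a projective flat $R$-scheme $Y_2$ and a kernel $K\in\Dmc(Y_1\times_RY_2)$ such that
\[
(M_1,M_2)\in\cA(\Phi_K)\iff\RHom\bigl(\iota_\ast F,\rho^\ast(M_2\otimes_R\RG(X,U))\bigr)=0.
\]
The hypotheses and the construction are compatible with Noetherian base change in $R$.
If $U$ is an $R$-flat sheaf, then so is $K$.
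\end{proposition}

\begin{proof}
Set $Z':=(V\times_RX)\times_kB$, and define $\Theta\colon\Dqc(Y_1)\to\Dqc(Z')$ by
\[
\Theta(M_1,M_2):=\bigl(\rho^\ast M_1\boxtimes\OO_X\boxtimes\OO(e_1)\bigr)\oplus\bigl(\rho^\ast M_2\boxtimes U\boxtimes\OO(e_2)\bigr).
\]
The functors $(-)\boxtimes\OO_X$ and $(-)\boxtimes U$ are fully faithful on $\Dqc(V)$, by Lemma~\ref{lem:ascent}(2) for $V\to\Spec(R)$.
So \eqref{eq:kunneth} shows that $\Theta$ is fully faithful.

Consider the $R$-flat sheaf $N':=\iota_\ast F\boxtimes\OO_X\boxtimes\nu_\ast L$, and set $Y_2:=Z'[N']$.
The functor $i_\ast\Theta$ is an integral transform $\Phi_K$.
Its kernel consists of the pushforwards of $\OO_V\boxtimes\OO_X\boxtimes\OO(e_1)$ and $\OO_V\boxtimes U\boxtimes\OO(e_2)$ along the closed immersion $(\rho,i)\colon Z'\to\Spec(R[\epsilon])\times_RY_2$, one on each component of $Y_1$.
The last two claims follow from flatness over $R$ and Lemma~\ref{lem:ascent}(2).

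We apply Lemma~\ref{lem:squarezero} with $G=\OO_{Y_1}$.
By \eqref{eq:kunneth}, the complex appearing there is a direct sum of four terms, indexed by $a,b\in\{1,2\}$.
The term $(a,b)$ has the tensor factor
\[
\RHom\bigl(\OO(e_a)\otimes(\nu_\ast L)^{\otimes n},\OO(e_b)\bigr).
\]
By \eqref{eq:powers}, this factor is a nonempty finite sum of shifts of $\RG(E,L^{b-a-n})$.
As $L$ is not torsion and $n\geq1$, it is nonzero exactly for $(a,b,n)=(1,2,1)$.
In that case, the other factor is
\[
\RHom(\iota_\ast F\boxtimes\OO_X,\rho^\ast M_2\boxtimes U)\cong\RHom\bigl(\iota_\ast F,\rho^\ast(M_2\otimes_R\RG(X,U))\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:sharp}(2)]
Apply Proposition~\ref{prop:realize} over $\mathbb{C}[u]$, with $X$ the base and $U=\OO_X$.
Consider the base change to a Noetherian $\mathbb{C}[u]$-algebra $R$.
If $u=0$ in $R$, then $\Phi_{K_R}$ is fully faithful on $\Dqc$ by Lemma~\ref{lem:orthogonal}(1).
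Suppose instead that $R$ is a field in which $u\neq0$, or the noncomplete ring $\mathbb{C}[u]_{(u)}$.
By Lemma~\ref{lem:orthogonal}(2), the coherent sheaf $(0,R)$ is not in $\cA(\Phi_{K_R})$.
Hence, $\Phi_{K_R}$ is not fully faithful on $\Dbc$.
\end{proof}

\subsection{Unbounded kernels}\label{sec:unbounded}

\begin{lemma}\label{lem:torsion}
Consider Setup~\ref{setup:surface} in positive characteristic, and let $R:=\OO_{E,x_1}$ with uniformizer $u$.
There is a pair $(X,U)$ as in Proposition~\ref{prop:realize} such that each $H^j(X,U)$ has finite length, but no power of $u$ annihilates all of them.
\end{lemma}

\begin{proof}
Restrict $\mathcal{P}$ to $E_R$.
It is not torsion on the generic fiber, so $\RG(E_R,\mathcal{P}^n)$ has cohomology of finite length for $n\geq1$.
It is trivial on the special fiber.
If $n$ is a power of the characteristic, then $(1+uy)^n\equiv1$ modulo $u^n$, and so $\mathcal{P}^n$ is trivial modulo $u^n$.
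For such $n$, the module $H^1(E_R,\mathcal{P}^n)$ surjects onto $R/u^n$.
Thus, it is enough to arrange that $\RG(X,U)$ is a direct sum of shifts of the complexes $\RG(E_R,\mathcal{P}^n)$, $n\geq1$, in which each of them occurs.
The modules $H^j(X,U)$ are then torsion, and they are finitely generated because $U$ is pseudocoherent.

Set $X':=(B\times B)_R[\nu_\ast L\boxtimes\nu_\ast\mathcal{P}]$ and $U':=i_\ast\OO$.
Since $L$ is not torsion, $\RG(X',\OO_{X'})=R$.
For the same reason, $\Phi_{U'}$ is fully faithful on $D(R)$, by Lemma~\ref{lem:squarezero}, \eqref{eq:kunneth}, and \eqref{eq:powers}.
Pick a closed point $b\in\nu(E)$, and consider the $R$-flat sheaf $\mathcal{G}:=i_\ast(\OO_b\boxtimes\nu_\ast\mathcal{P})$.
The projection formula and Lemma~\ref{lem:squarezero} give
\[
\RG(X',U'\otimes\mathcal{G})\cong\bigoplus_{n\geq0}\RG\bigl(B,\OO_b\otimes(\nu_\ast L)^{\otimes n}\bigr)\otimes_k\RG\bigl(B_R,(\nu_\ast\mathcal{P})^{\otimes(n+1)}\bigr)[n].
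\]
The first factors are nonzero, so by \eqref{eq:powers} this complex has the desired form.

Finally, set $X:=(X'\times_kB)[\mathcal{G}\boxtimes\nu_\ast L^{-1}]$.
Let $q\colon X\to X'$ be the projection, and let $\mathcal{L}$ be the pullback of $\OO(e_2-e_1)$ from the last factor $B$.
As $\nu^\ast\OO(e_2-e_1)\cong L$, we have
\[
q_\ast\OO_X\cong\OO_{X'}\quad\text{and}\quad q_\ast\mathcal{L}\cong\mathcal{G}\otimes_k\RG(E,\OO_E).
\]
Set $U:=q^\ast U'\otimes\mathcal{L}$.
By the first isomorphism, $\RG(X,\OO_X)=R$ and $\Phi_U$ is fully faithful.
By the second, $\RG(X,U)\cong\RG(X',U'\otimes\mathcal{G})\otimes_k\RG(E,\OO_E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:sharp}(3)]
Apply Proposition~\ref{prop:realize} to the pair of Lemma~\ref{lem:torsion}.
The special fiber of $\Phi_K$ is fully faithful on $\Dqc$ by Lemma~\ref{lem:orthogonal}(1).
So is the generic fiber, because $\RG(X,U)$ vanishes there.

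Now take $M_2:=\bigoplus_{n\in\mathbb{Z}}R[n]$.
Then
\[
H:=H^0(M_2\otimes_R\RG(X,U))\cong\bigoplus_jH^j(X,U).
\]
Choose elements $h_m$ in pairwise distinct summands with $u^mh_m\neq0$.
The series $\sum u^mh_m$ defines an element of $\lim H/u^mH$ with infinitely many nonzero components, so it does not come from $H$.
By Lemma~\ref{lem:orthogonal}(2), $(0,M_2)\notin\cA(\Phi_K)$.
Hence, $\Phi_K$ is not fully faithful on $\Dqc$.
\end{proof}

\end{document}
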